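\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lemma}[te]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[te]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\sgn}{sgn}

\title{Surgeries on torus knots, rational balls, and the Tits form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aceto, Golla, Larson, and Lecuona determined the positive integral surgeries on positive torus knots that bound rational homology balls. We give a much shorter proof of their theorem. The lattice embeddings that arise from Donaldson's theorem are controlled by summing the Tits form of a linear graph over the coordinate vectors. Lens space and reducible surgeries are extracted from Lisca's list by elementary arithmetic.
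\end{abstract}

\maketitle

\section{Introduction}

A problem of Casson~\cite[Problem~4.5]{Kirby} calls for a description of the rational homology $3$--spheres that bound smooth rational homology $4$--balls. Lisca solved it for lens spaces and their connected sums~\cite{Lisca-ribbon,Lisca-sums}, by studying embeddings of linear lattices in diagonal lattices of the same rank. Aceto and Golla~\cite{AG} turned to Dehn surgeries, and settled the case of positive integral surgeries on the torus knots $T_{p,q}$ with $q\equiv\pm1\pmod p$. All positive torus knots were then treated by Aceto, Golla, Larson, and Lecuona. The purpose of this paper is to give a short proof of their result.

Throughout, $p$ and $q$ are coprime and $2\le p<q$. The sets $\Gc$, $\Rc$, and $\Lc$ are described after the statement.

\begin{te}[{\cite[Theorem~1.1]{AGLL}}]\label{t:main}
For a positive integer $n$, the manifold $S^3_n(T_{p,q})$ bounds a rational homology ball if and only if $(p,q;n)\in\Gc\cup\Rc\cup\Lc$. This manifold is Seifert fibered with three singular fibers for triples in $\Gc$, a sum of two lens spaces for triples in $\Rc$, and a lens space for triples in $\Lc$.
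\end{te}

Let $F_k$ be the Fibonacci numbers, with $F_0=0$ and $F_1=1$. Let $R_k$, $S_k$, and $T_k$ be the solutions of $X_{k+1}=6X_k-X_{k-1}$ with
\[
(R_0,R_1)=(1,3),\qquad (S_0,S_1)=(1,1),\qquad (T_0,T_1)=(0,1).
\]
The elements of $\Gc$ are:
\begin{enumerate}
\item $(p,p+1;p^2)$, $p\ge2$;
\item $(p,p+1;(p+1)^2)$, $p\ge2$;
\item $(p,4p\pm1;4p^2)$, $p\ge2$;
\item $(R_k,R_{k+1};R_kR_{k+1}-2)$, $k\ge1$;
\item $(3,22;64)$ and $(6,43;256)$.
\end{enumerate}
The elements of $\Rc$ are the triples $(a^2,b^2;a^2b^2)$, where $(a,b)$ is one of:
\begin{enumerate}\setcounter{enumi}{5}
\item $(r,r+1)$, $r\ge2$;
\item $(r,2r\pm1)$, $r\ge2$, $r\equiv2\pmod4$;
\item $(r,2r\pm2)$, $r\ge5$, $r\equiv\mp3\pmod 8$;
\item $(F_k,F_{k+1})$, $k\ge3$;
\item $(F_{2k-1},F_{2k+1})$, $k\ge2$;
\item $(S_k,2T_k)$, $k\ge2$;
\item $(2T_k,S_{k+1})$, $k\ge2$;
\item $(9,14)$ and $(11,14)$.
\end{enumerate}
The elements of $\Lc$ are:\footnote{In~\cite{AGLL} family (15) starts at $k=1$. The extra triple $(1,3;4)$ describes $4$--surgery on the unknot, which bounds a rational homology ball but falls outside the convention $p\ge2$.}
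\begin{enumerate}\setcounter{enumi}{13}
\item $(2r+1,2r+3;4(r+1)^2)$, $r\ge1$;
\item $(F_{2k},F_{2k+2};F_{2k}F_{2k+2}+1)$, $k\ge2$;
\item $(F_{2k+1},F_{2k+3};F_{2k+1}F_{2k+3}-1)$, $k\ge1$;
\item $(F_{2k+1},F_{2k+5};F_{2k+1}F_{2k+5}-1)$, $k\ge1$;
\item $(S_{k+1},S_{k+2};S_{k+1}S_{k+2}-1)$, $k\ge1$.
\end{enumerate}

The hard part of the theorem concerns surgeries with three singular fibers. Here Donaldson's theorem embeds the lattice of a star-shaped graph in a diagonal lattice of the same rank. The proof in~\cite{AGLL} computes the total weight of the graph one coordinate at a time. Coordinates that occur in only one or two vertices contribute too little, and a long case analysis shows that others make up for them. That proof also draws on the classification in~\cite{AG}, on Lisca's structure theory for linear lattices, and on a computer search. None of these is used in our treatment of three singular fibers.

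Two observations take their place. First, we measure a coordinate vector by the Tits form of a linear graph, instead of by the sum of the squares of its coefficients. The vectors that contribute too little are now the roots of this form. Distinct coordinate vectors are orthogonal, whereas two roots almost never are (Lemma~\ref{l:intervals}), so there are at most two roots. Second, since the embedding has index $\sqrt n$, each coordinate vector satisfies a congruence modulo $\sqrt n$ (Lemma~\ref{l:degree}). This congruence rules out the remaining roots, and it leads directly to the Pell equation of family (4).

Several ingredients are borrowed. From~\cite{AG,AGLL} we keep the plumbings and the plan of combining Donaldson's theorem with correction terms. Counting by coordinates goes back to Lisca~\cite{Lisca-ribbon}. The normal form near the central vertex, the passage to a linear graph by deleting one more vertex, and the reduction of the lens space case to the reducible one all have counterparts in~\cite{AGLL}. Our construction for family (4) is their sequence of three blow-downs, run backwards. Lemma~\ref{l:first} is the estimate behind an inequality of Issa and McCoy~\cite{IM}, and the Tits form comes from the theory of quivers~\cite{Gabriel}. As in~\cite{AGLL}, we quote Lisca's two classification theorems for the surgeries with $|pq-n|\le1$.

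\subsection*{Outline of the paper}
Section~\ref{s:lattices} describes the plumbings and deduces Theorem~\ref{t:main} from three propositions. The rational balls for $\Gc$ are built in Section~\ref{s:balls}, and the lattice embeddings are studied in Section~\ref{s:proof}. Appendix~\ref{s:lens} deals with $\Rc$ and $\Lc$.

\section{From surgeries to lattices}\label{s:lattices}

We say that a $3$--manifold \emph{bounds} if it bounds a smooth rational homology ball. If $S^3_n(T_{p,q})$ bounds, then $n$ is a square. We write
\[
n=m^2,\qquad e=pq-n,\qquad E=|e|,\qquad q=kp+r\quad(0<r<p).
\]
Aceto and Golla~\cite[Section~5]{AG} used correction terms to prove that $m(m-3)<2\nu^+(K)$ whenever $S^3_{m^2}(K)$ bounds. For $K=T_{p,q}$ the right-hand side is $(p-1)(q-1)$. Both sides are even, so
\begin{equation}\label{e:HF}
p+q\le 3m+e-1.
\end{equation}
This is all that we need from Heegaard Floer homology.

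In the lattice of a weighted graph, the square of a vertex is its weight and adjacent vertices have product $-1$. A \emph{chain} $C=(c_1,\dots,c_s)$ is a linear graph with these weights, in this order, and $2^{[j]}$ stands for $j$ consecutive $2$s. We put $\theta(C)=1/[c_1,\dots,c_s]^-$, where $[\ \cdot\ ]^-$ is the negative continued fraction.

Two chains with weights at least $2$ are \emph{complementary} if their values of $\theta$ add up to $1$. We recall two consequences of Riemenschneider's point rule~\cite{Rie}; see also~\cite[Lemma~2.6]{Lisca-ribbon}.
\begin{itemize}
\item The sum of $c_i-3$ over the vertices of two complementary chains is $-2$.
\item If $s\ge2$, the complement of $(c_1,\dots,c_s)$ begins with $2^{[c_1-2]}$ followed by a weight at least $3$. If moreover $c_2\ge3$, it begins with $(2^{[c_1-2]},3,2^{[c_2-3]})$.
\end{itemize}
Let $\ba=(a_1,\dots,a_i)$ and $\bb=(b_1,\dots,b_j)$ be the complementary chains determined by $[a_i,\dots,a_1]^-=p/r$ and $[b_j,\dots,b_1]^-=p/(p-r)$.

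\begin{lemma}\label{l:plumbing}
Let $E\ge2$. Up to orientation, $S^3_n(T_{p,q})$ is the boundary of the plumbing on a star-shaped graph $\Gamma$ with central weight $2$ and three legs. One of them, the \emph{$2$--leg}, is $(2^{[E-1]})$. The other two, read from the center, are
\[
\ba\ \text{ and }\ (\bb,k+1)\quad\text{if }e>0,\qquad\qquad
\bb\ \text{ and }\ (a_1,\dots,a_{i-1},a_i+1,2^{[k-1]})\quad\text{if }e<0.
\]
Their determinants are $p$ and $q$, and their values of $\theta$ add up to $1+\sgn(e)/pq$. The lattice of $\Gamma$ is positive definite of determinant $n$.
\end{lemma}

\begin{proof}
By~\cite{Moser} and~\cite[Lemma~4.4]{OS}, the manifold is surgery on a $2$--framed unknot and on three of its meridians, with coefficients $p/q^*$, $q/p^*$, and $e/(e-1)$. Here $0<q^*<p$ and $0<p^*<q$ are determined by $q^*/p+p^*/q=1+1/pq$. The chain $(\bb,k+1)$ has determinant $(k+1)p-(p-r)=q$, and $\theta(\bb,k+1)=\theta(\bb)+1/pq$. This gives the graph for $e>0$. For $e<0$, reverse the orientation and perform Rolfsen twists on the meridians. The first two legs are replaced by their complements, and the third coefficient becomes $E/(E-1)$. The last assertion follows from
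\begin{equation}\label{e:euler}
2-\Big(1+\frac{\sgn(e)}{pq}\Big)-\frac{E-1}{E}=\frac{n}{Epq}.\qedhere
\end{equation}
\end{proof}

We write these two legs as $\alpha=(2^{[\ell]},A)$ and $B$, with $\ell\ge1$, as follows.
\begin{itemize}
\item[(i)] If $e>0$ and $r=1$, then $\ell=p-1$, $A=(k+1)$, $B=(p)$.
\item[(ii)] If $e>0$ and $r=p-1>1$, then $\ell=p-1$, $A=\emptyset$, $B=(p,k+1)$.
\item[(iii)] If $e<0$ and $r=p-1>1$, then $\ell=p-2$, $A=(3,2^{[k-1]})$, $B=(p)$.
\item[(iv)] If $e<0$ and $r=1$, then $\ell=p-1$, $A=\emptyset$, $B=(p+1,2^{[k-1]})$.
\item[(v)] If $1<r<p-1$, then $\ba$ and $\bb$ both have length at least $2$. In this case $A$ begins with a weight at least $3$, and $B$ begins with $\ell+2$.
\end{itemize}
Let $P=\det\alpha$ and $Q=\det B$, so that $\{P,Q\}=\{p,q\}$, and let
\[
t=\sgn(e)\,(k-2).
\]
By the point rule, the sum of $|u|^2-3$ over the vertices $u$ of $\alpha$ and $B$ is $t-2$.

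\begin{prop}\label{p:lattice}
Suppose that $n=m^2$, that $E\ge2$, and that~\eqref{e:HF} holds. If the lattice of $\Gamma$ embeds in the standard lattice $\Z^N$ of the same rank, then $(p,q;n)\in\Gc$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By~\cite{Moser}, the surgery is a sum of two lens spaces if $E=0$, a lens space if $E=1$, and Seifert fibered with three singular fibers if $E\ge2$. The first two cases are the content of Proposition~\ref{p:lens}. Let $E\ge2$. If the surgery bounds, gluing the ball to the plumbing gives a closed definite $4$--manifold. Donaldson's theorem~\cite{Donaldson} then provides the embedding required by Proposition~\ref{p:lattice}, so $(p,q;n)\in\Gc$. The converse is Proposition~\ref{p:balls}.
\end{proof}

\section{Explicit rational homology balls}\label{s:balls}

\begin{prop}\label{p:balls}
If $(p,q;n)\in\Gc$, then $S^3_n(T_{p,q})$ bounds.
\end{prop}

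\begin{proof}
In this proof the weight of an embedded sphere is minus its self-intersection. Suppose that $N$ spheres in $\#^N\overline{\CP}{}^2$ meet transversely according to the weighted tree $\Gamma$. By Mayer--Vietoris, the complement of a regular neighborhood of their union is a rational homology ball with the required boundary. We construct such configurations for families (1)--(4).

\emph{Families} (1)--(3). We add two complementary legs to a chain; compare~\cite{Lecuona}. Blow up a general point of a sphere $C$. Let $S$ be the exceptional sphere, and let $S'$ be a push-off that meets each of $S$ and $C$ once. Blow up $S\cap S'$. Keep blowing up the intersection of $S'$ with the newest exceptional sphere until $E$ blow-ups have been made in all, and discard the last exceptional sphere. This raises the weight of $C$ by one and attaches the legs $(E)$ and $(2^{[E-1]})$ to it. It adds $E$ spheres at the cost of $E$ blow-ups.

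A line and a conic realize the chains $(1)$ and $(4)$ in $\overline{\CP}{}^2$, and the move above with $E=2$ turns $(1)$ into $(2,2,2)$. Repeatedly blowing up a general point of the first sphere of a chain, we obtain
\[
(1,2^{[p-1]},2),\qquad(1,2^{[p-1]}),\qquad(1,2^{[p-1]},5),\qquad(1,2^{[p-2]},3,2,2).
\]
Apply the move to the sphere of weight $1$, with $E=p$, $p+1$, $p$, and $p$ respectively. The results are the graphs of family (1), family (2), and the two halves of family (3).

\emph{Family} (4). Let $(p,q)=(R_s,R_{s+1})$. Then $e=2$, $k=5$, and $p-r=R_{s-1}$. Hence $\bb=(3,6^{[s-1]})$, and the legs of $\Gamma$ are $(2)$, $\ba$, and $(3,6^{[s]})$. Attach the complementary chains $\ba$ and $\bb$ to a vertex $C$ of weight $1$. The result blows down to $(0)$. So it is realized in a blow-up of $S^4$, with one more sphere than there are blow-ups.

Let $W$ be the first sphere of $\bb$, and blow up $C\cap W$. A neighborhood of the exceptional sphere $S$ is a disc bundle of Euler number $-1$, in which $C$ and $W$ are fibers. Take coordinates $(z,w)$ near $S\cap W$ in which $S=\{w=0\}$ and $W=\{z=0\}$. Let $S'$ be a section whose only zero is at the origin, and which is given by $w=\bar z$ near that point.

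Isotope $W$ to $\{z=2\chi(|w|)w\}$, where $\chi$ decreases from $1$ to $0$ on a small interval and has $1/2$ as a regular value. Now $W$ meets $S$ only at the origin. It meets $S'$ transversely, at the origin and at the two points where $w$ is real and $\chi(|w|)=1/2$. In the positively oriented coordinates $(z-2w,\bar w-2w)$, the spheres $S$, $S'$, and $W$ are three complex lines near the origin. Blow up the origin and one other point of $S'\cap W$, and discard both exceptional spheres.

The weights of $C$, $S$, $S'$, and $W$ are now $2$, $2$, $3$, and $6$. The sphere $S$ meets only $C$, while $S'$ joins $C$ to $W$. This is the graph $\Gamma$, and we have added two spheres with three blow-ups.

\emph{Family} (5). There are rational curves of degrees $8$ and $16$ in $\CP^2$ whose only singularity is a cusp with link $T_{3,22}$ and $T_{6,43}$ respectively~\cite{Orevkov,FLMN}. The complement of a regular neighborhood of the curve is the required ball.
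\end{proof}

\section{The proof of Proposition~\ref{p:lattice}}\label{s:proof}

We identify vertices with their images under the embedding. For a vector $y$ and a vertex $u$ we write $y_u=y\cdot u$, and we say that $y$ \emph{hits} $u$ if $y_u\ne0$.

\subsection{Preliminaries on chains}

Let $C=(u_1,\dots,u_s)$ be a chain of vectors with weights $c_1\ge1$ and $c_i\ge2$ for $i\ge2$. Let $\rho_i=\rho_{u_i}$ be the determinant of $(c_{i+1},\dots,c_s)$, with $\rho_s=1$ and $\rho_{s+1}=0$. Then
\begin{equation}\label{e:convex}
\rho_{i-1}-\rho_i=(c_i-2)\rho_i+(\rho_i-\rho_{i+1}).
\end{equation}
Thus $\rho_1,\rho_2,\dots$ is strictly decreasing and convex, and $\det C=\rho_0>0$. In particular the $u_i$ are linearly independent.

For a vector $y$, let $y^C$ be its orthogonal projection to the span of $C$, and put $\rho_C(y)=\sum\rho_iy_{u_i}$. The first vector of the basis dual to $C$ is $u_1^*=\sum\rho_iu_i/\rho_0$. Its square is $\theta(C)=\rho_1/\rho_0$, which is less than $1/(c_1-1)$ if $c_1>1$.

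We say that $y$ is an \emph{interval} on $C$ if the vertices of $C$ that it hits form a nonempty consecutive set, its \emph{support}, on which $y_u$ is alternately $1$ and $-1$. In that case
\begin{equation}\label{e:interval}
0<|\rho_C(y)|\le\rho_1.
\end{equation}
The \emph{Tits form} of a disjoint union of chains $F$ is
\[
\varphi_F(y)=\sum_{\text{vertices }u}y_u^2+\sum_{\text{edges }uu'}y_uy_{u'}.
\]
For a single chain, $2\varphi_C(y)=y_{u_1}^2+\sum_{i<s}(y_{u_i}+y_{u_{i+1}})^2+y_{u_s}^2$. Suppose that the $y_{u_i}$ are integers, not all zero. Then $\varphi_C(y)\ge1$, with equality exactly when $y$ is an interval on $C$, and
\begin{equation}\label{e:tits}
\varphi_C(y)\ge\tfrac12\big(y_{u_1}^2+|y_{u_1}|\big).
\end{equation}

\begin{lemma}\label{l:first}
Let $C\subset\Z^N$ be a chain with all weights at least $2$. If a coordinate vector $f$ hits $u_1$, then $|f^C|^2\ge\theta(C)$.
\end{lemma}

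\begin{proof}
Let $D_i$ be the determinant of $(c_1,\dots,c_{i-1})$, so that $1=D_1<D_2<\cdots$. The vectors $y_i=\sum_{j\le i}D_ju_j$ are orthogonal, with squares $D_iD_{i+1}$. Hence
\[
|f^C|^2=\sum_i\frac{(f\cdot y_i)^2}{D_iD_{i+1}},\qquad \theta(C)=\sum_i\frac1{D_iD_{i+1}}.
\]
If $f\cdot y_i\ne0=f\cdot y_{i+1}$, then $D_{i+1}$ divides $f\cdot y_i$, and the $i$th term of the first sum exceeds $1=|f|^2$. Since $f\cdot y_1\neq0$, no $f\cdot y_i$ vanishes.
\end{proof}

The next lemma is the key to the proof.

\begin{lemma}\label{l:intervals}
Let $C$ have real weights $c_1>1$ and $c_i\ge2$ for $i\ge2$. Let $y$ and $y'$ be orthogonal vectors in the span of $C$, of length at most $1$, that are intervals on $C$. Then, up to exchanging them, $|y|=1$ and their supports are $\{u_{l-1},u_l,u_{l+1}\}$ and $\{u_l\}$ for some $l$. In particular, no three such vectors are pairwise orthogonal.
\end{lemma}

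\begin{proof}
Change signs so that $u_i\cdot u_{i+1}=1$, and so that $y\cdot u_i$ and $y'\cdot u_i$ are the indicator functions of intervals $I$ and $J$. We may assume that $|I|\ge|J|$. Write $y=\sum x_iu_i$, so that $y\cdot y'=\sum_{i\in J}x_i$. Outside $I$ we have $x_{i-1}+c_ix_i+x_{i+1}=0$. Therefore, as we move outwards from either end of $I$, each step multiplies $x_i$ by a number in $(-1,0)$.

For $i>\min I$, project $y$ to the span of $u_i,\dots,u_s$. Let $\pi_i$ be the square of this projection, and $\xi_i$ the coefficient of $u_i$ in it. Both vanish for $i>\max I$. For $i\in I$,
\[
\xi_i=\theta(c_i,\dots,c_s)\,(1-\xi_{i+1}),\qquad \pi_i=\pi_{i+1}+\xi_i(1-\xi_{i+1}).
\]
By descending induction, $0<\xi_i<1$ and $\pi_i-\xi_i\ge\xi_{i+1}(1-\xi_i)$. So $\pi_i\ge\xi_i$, strictly if $i<\max I$.

Fix $l\in I$. Put $\xi^+=\xi_{l+1}$ and $\pi^+=\pi_{l+1}$, and define $\xi^-$ and $\pi^-$ in the same way from $u_{l-1},\dots,u_1$. Pairing $y$ with the component of $u_l$ orthogonal to the other vertices shows that $x_l$ is a positive multiple of $1-\xi^+-\xi^-$. Moreover,
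\[
\xi^++\xi^-\le\pi^++\pi^-\le|y|^2\le1.
\]
Thus $x_l\ge0$. Equality requires $|y|=1$ and $\pi^\pm=\xi^\pm>0$, and hence $I=\{l-1,l,l+1\}$. In particular $x_l>0$ at the ends of $I$.

If $J$ misses $I$, then $\sum_Jx_i$ is an alternating sum of nonzero terms of strictly decreasing size, so it is nonzero. Otherwise it splits into nonnegative terms from the interior of $I$ and positive alternating sums starting at ends of $I$. It can then vanish only if $J=\{l\}$ and $x_l=0$.
\end{proof}

\begin{re}
The simplest use of the lemma shows how we shall apply it. Suppose that a chain of length $s$ with weights $c_i\ge2$ embeds in $\Z^s$. The sum of $\varphi_C$ over the coordinate vectors is $\sum c_i-(s-1)$, and at most two of them are intervals. So $\sum(c_i-3)\ge-3$, a bound that Lisca obtains by induction in~\cite{Lisca-ribbon}.
\end{re}

\subsection{The embedding near the central vertex}

From now on we work under the hypotheses of Proposition~\ref{p:lattice}. Let $o$ be the central vertex. For any other vertex $u$ of $\Gamma$, the number $\rho_u$ is computed in the leg that contains $u$.

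\begin{lemma}\label{l:degree}
Let $y,y'\in\Z^N$ be orthogonal to the $2$--leg. Then
\[
d(y)=\frac1m\big(pq\,y_o+Q\rho_\alpha(y)+P\rho_B(y)\big)
\]
is an integer, and
\begin{equation}\label{e:degree}
y\cdot y'=y^\alpha\cdot (y')^\alpha+y^B\cdot (y')^B+\frac{E}{pq}\,d(y)\,d(y').
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be the sum of $o$ and the vectors $u_1^*$ of the three legs. It spans the orthogonal complement of the legs, and $|\zeta|^2=m^2/(Epq)$ by~\eqref{e:euler}. Since $y\cdot\zeta=m\,d(y)/pq$, we have
\[
y=y^\alpha+y^B+\frac{E\,d(y)}m\,\zeta,
\]
which gives~\eqref{e:degree}. The last vertex of the $2$--leg has coefficient $1/E$ in $\zeta$, and hence coefficient $d(y)/m$ in $y$. The lattice of $\Gamma$ has index $m$ in $\Z^N$, so it contains $my$. Therefore $d(y)\in\Z$.
\end{proof}

The $2$--leg, the vertex $o$, and the first $\ell$ vertices of $\alpha$ form a chain of $M-1$ vertices of weight $2$, where
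\[
M=E+\ell+1\ge4.
\]
Up to an automorphism of $\Z^N$, such a chain is $z_1-z_2,\dots,z_{M-1}-z_M$, where the $z_i$ are coordinate vectors. The one exception has $M=4$ and is $z_1-z_2$, $z_2-z_3$, $-z_1-z_2$. Its two ends are congruent modulo $2$, so it requires $A=\emptyset$, which means $p=2$ and $e=-2$. Then~\eqref{e:HF} reads $(m-2)(m-4)\le0$, and $(p,q;n)=(2,7;16)\in\Gc$. We may thus assume that the chain is standard, with $o=z_E-z_{E+1}$.

Call the vertices of $A$ and $B$, and the coordinate vectors other than the $z_i$, \emph{outer}. If there are $N_0$ outer vertices, then there are $N_0-1$ outer coordinate vectors. Let $\bar u$ be the projection of $u$ to the span of the latter, and put $\sigma=z_1+\dots+z_M$. Let $v$ be the first vertex of $B$, and let $x$ be the first vertex of $A$ when $A\neq\emptyset$.

\begin{lemma}\label{l:normal}
There are integers $\kappa_u$ such that
\[
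v=-(z_1+\dots+z_E)+\bar v,\qquad x=z_M+\kappa_x\sigma+\bar x,\qquad u=\kappa_u\sigma+\bar u,
\]
where $u$ is any other outer vertex.
\end{lemma}

\begin{proof}
The products with the vertices $z_i-z_{i+1}$ force these expressions, except that $v$ might contain an additional nonzero multiple of $\sigma$. In that case $z=z_{E+1}$ hits the first vertices of both $\alpha$ and $B$. By Lemma~\ref{l:first}, $|z^\alpha|^2+|z^B|^2\ge1-1/pq$. Since $E\ge2$, Lemma~\ref{l:degree} gives $d(z)=0$ and $|z^\alpha|^2+|z^B|^2=1$. This is impossible, because the two terms are positive and their denominators divide the coprime numbers $P$ and $Q$.
\end{proof}

We record that
\begin{equation}\label{e:bar}
\bar v\cdot\bar u=v\cdot u+E\kappa_u\quad\text{for outer }u\ne v,\qquad\qquad
|x-\bar x|^2=(M-1)\kappa_x^2+(\kappa_x+1)^2.
\end{equation}

\subsection{Pruning some cases}

\begin{lemma}
In cases \textup{(i)--(iv)}, $(p,q;n)\in\Gc$.
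\end{lemma}

\begin{proof}
In (i) and (ii) there are two outer vertices, $v$ and $u$, and one outer coordinate vector $h$. Write $\bar v=\xi h$, $\bar u=\eta h$, and $\kappa=\kappa_u$. Then $p=E+\xi^2$ and $M=2E+\xi^2$. If $\xi\ne0$, then~\eqref{e:HF} gives $q<3m<3\sqrt{pq}$, so $k\le8$.

In (i), $\xi\eta=E\kappa$ and $k+1=(M-1)\kappa^2+(\kappa+1)^2+\eta^2$. If $\kappa=0$, then $k=\eta^2$, $\xi=0$, $e=p$, and $m=|\eta|p$. By~\eqref{e:HF}, $|\eta|\le2$, and we are in family (1) or (3). If $\kappa\ne0$, then
\[
9\ge k+1\ge2E-1+\xi^2+\eta^2\ge2E-1+2E|\kappa|.
\]
Hence $E=2$, $|\kappa|=1$, and $\{\xi^2,\eta^2\}=\{1,4\}$, so $k+1=8+(\kappa+1)^2$. Thus $k=7$ and $p\in\{3,6\}$, which is family (5).

In (ii), $\xi\eta=E\kappa-1\ne0$ and $k+1=M\kappa^2+\eta^2$. Since $k\ge1$, we have $\kappa\ne0$, and so $9\ge k+1\ge2E+2|E\kappa-1|$. Hence $E=2$ and $\kappa=1$, which gives the triple $(3,17;49)$ of family (4).

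In (iii) and (iv), the inequality $M\ge4$ and~\eqref{e:bar} show that $\kappa_u\neq0$ would imply $|u|^2\ge4$. So all the $\kappa_u$ vanish. In (iii), the $k$ independent vectors $\bar u$, $u\in A$, lie in $\Z^k$ and are orthogonal to $\bar v$. Thus $\bar v=0$, $E=p$, and $m=p\sqrt{k+1}$. Now~\eqref{e:HF} reads $k+3\le3\sqrt{k+1}$. As $k+1$ is a square, $k=3$, and we are in family (3). In (iv), the $k$ vectors $\bar u$, $u\in B$, form a chain in $\Z^{k-1}$, and would be independent if $\bar v\ne0$. So $\bar v=0$, which forces $k=1$ and $E=p+1$. This is family (2).
\end{proof}

For the rest of the section we are in case (v). We put
\[
b=|\bar v|^2=\ell+2-E,\qquad\text{so that}\qquad M=2E+b-1.
\]

\begin{lemma}\label{l:prune}
We have $b\ge1$, $p<m$, $q<3m$, and $t\le\min\{5,2E\}$.
\end{lemma}

\begin{proof}
If $u$ is the second vertex of $B$, then $\bar v\cdot\bar u=E\kappa_u-1\ne0$. Hence $b\ge1$, that is, $E\le\ell+1$. One of $\ba$ and $\bb$ begins with $\ell+2$ and has length at least $2$, so its determinant satisfies $p\ge2\ell+3>2E$. It follows that $m^2=pq-e>p^2$, and by~\eqref{e:HF} that $q+p/2<3m$.

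If $e<0$, then $t\le1$. If $e>0$, then $q+p/2<3\sqrt{pq}$, whence $q<8p$ and $t\le5$. It remains to exclude $e=2$, $k=7$. In that case write $3m=8p+j$. By~\eqref{e:HF}, $j\ge r-1\ge1$, and the equation $9m^2=9(pq-2)$ gives
\[
0=p^2+(16j-9r)p+j^2+18\ge p^2-2p+19,
\]
a contradiction.
\end{proof}

\subsection{Counting with the Tits form}

Below, $f$ ranges over the outer coordinate vectors. We call $f$ a \emph{root} of a union of chains $F$ if $\varphi_F(f)=1$. This means that $f$ is an interval on one component of $F$ and hits no other.

\begin{lemma}\label{l:tworoots}
The graph $A\sqcup B$ has at most two roots.
\end{lemma}

\begin{proof}
By~\eqref{e:interval} and~\eqref{e:degree}, a root on $A$ is not orthogonal to a root on $B$. So all the roots are on the same chain $C\in\{A,B\}$. They lie in the orthogonal complement $V$ of the vertices of $\Gamma$ outside $C$. Projecting $C$ to $V$ changes only its first vertex, and produces a chain that spans $V$.

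If $C=B$, the first weight $\ell+2$ drops by $1/(1+1/E-\theta(\alpha))$, which is less than $E\le\ell+1$. If $C=A$, it drops by $1/[2^{[\ell]},1+1/E-\theta(B)]^-$, which is less than $1$ because $\theta(B)<1/(\ell+1)\le1/E$. In both cases Lemma~\ref{l:intervals} applies to the projected chain.
\end{proof}

\begin{lemma}\label{l:one}
There is exactly one outer vertex $w\ne v$ with $\kappa_w\ne0$, and $\kappa_w=\pm1$. Moreover, $t\ge0$.
\end{lemma}

\begin{proof}
Let $W$ be the set of outer vertices $u\ne v$ with $\kappa_u\ne0$, and let $s=\sum_W|\kappa_u|$. If $s=0$, the $N_0$ vectors $\bar u$ form two orthogonal chains in $\Z^{N_0-1}$, which is impossible. So $s\ge1$.

Obtain $F$ from $A\sqcup B$ by deleting the edge that precedes each vertex of $W'=W\setminus\{x\}$. Each of the $N_0-2-|W'|$ remaining edges $uu'$ satisfies $\bar u\cdot\bar u'=-1$. The weights of the outer vertices add up to $3N_0+t-2+\ell$. Therefore
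\begin{equation}\label{e:count}
\sum_f\big(\varphi_F(f)-2\big)=t+\ell+2+|W'|-\sum_{u\text{ outer}}|u-\bar u|^2\le t+b-(2E+b-2)s.
\end{equation}
For the inequality we used $\sum|u-\bar u|^2\ge E+(M-1)s+|W'|$. Every $f$ hits some outer vertex, and a root of $F$ is a root of $A\sqcup B$. So the left-hand side of~\eqref{e:count} is at least $-2$ by Lemma~\ref{l:tworoots}. In particular $t\ge2E-4\ge0$.

Suppose that $s\ge2$. Since $t\le2E\le4E-4$, the right-hand side is at most $-b$. Hence $b\le2$, and $\bar v$ is a signed sum of $b$ coordinate vectors. The vertex $v$ and the vertices of $W$ are the first vertices of distinct components of $F$. By~\eqref{e:tits} and~\eqref{e:bar}, these $b$ coordinate vectors contribute at least
\[
-b+\sum_{u\in W}|\bar v\cdot\bar u|\ge-b+Es-1\ge3-b
\]
to the left-hand side. The others contribute at least $-2$. The total exceeds $-b$, a contradiction.
\end{proof}

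\subsection{Final steps in the proof of Proposition~\ref{p:lattice}}

Put $\kappa=\kappa_w$ and $\omega=|\bar w|^2$. The vectors $\bar u$, for outer $u\ne w$, form three mutually orthogonal chains:
\begin{itemize}
\item $L_1$ comes from whichever of $A$ and $B$ does not contain $w$;
\item $L_2$ comes from the vertices before $w$ in the other chain, and is empty only if $w=x$;
\item $L_3$ comes from the vertices after $w$.
\end{itemize}
All their weights are at least $2$, except possibly $|\bar v|^2=b$. Their union $L$ is a rational basis for the span of the outer coordinates, so a root of $L$ on $L_i$ lies in the span of $L_i$. From now on, \emph{root} means root of $L$.

Let $\delta=1$ if $L_3\ne\emptyset$ and $\delta=0$ otherwise, and put
\[
\psi(f)=\varphi_L(f)+f_w^2-2.
\]
Summing as in~\eqref{e:count}, we find
\begin{equation}\label{e:budget}
\sum_f\psi(f)=
\begin{cases}
t-2E+1+\delta&\text{if }w\ne x,\\
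t-2E+2+\delta-(\kappa+1)^2&\text{if }w=x.
\end{cases}
\end{equation}
For $i=1,3$, the vector $\bar w$ hits only the first vertex of $L_i$, say with product $\mu$. Here $|\mu|=E$ if $i=1$ and $w\in A$, and $|\mu|=1$ otherwise. By~\eqref{e:interval},
\begin{equation}\label{e:root}
0<|f_w|\le|\mu|\,\theta(L_i)\qquad\text{for every root $f$ on $L_i$,}\quad i=1,3.
\end{equation}
Hence there are no roots on $L_3$, and none on $L_1$ if $w\in B$.

When $w\ne x$, let $w^-$ be the vertex before $w$. By~\eqref{e:convex},
\begin{equation}\label{e:gap}
\lambda:=\rho_{w^-}-\rho_w>(M+\omega-2)\rho_w,
\end{equation}
and all earlier differences of the $\rho_u$ in this leg are at least $\lambda$. So if $I$ is a nonempty consecutive set of vertices before $w$, the alternating sum $\rho_I$ of the $\rho_u$, $u\in I$, is at least $\lambda$.

\begin{lemma}\label{l:exists}
If $w\ne x$ and $b\ge2$, then there is a root.
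\end{lemma}

\begin{proof}
Suppose not. Then $\varphi_L(f)\ge2$ for all $f$, while~\eqref{e:budget} and Lemma~\ref{l:prune} give
\begin{equation}\label{e:small}
\omega+\sum_f\big(\varphi_L(f)-2\big)=t-2E+1+\delta\le1+\delta.
\end{equation}
As $\bar w\cdot\bar v\neq0$, we have $\omega\in\{1,2\}$. We use the following consequence of~\eqref{e:tits} and~\eqref{e:bar}.
\begin{itemize}
\item[($*$)] If $\varphi_C(\bar w)\le2$, where $C$ is the component of $L$ containing $\bar v$, then $E=2$, $w$ is the second vertex of $B$, and $\bar w\cdot\bar v=1$. In that case $\varphi_L(\bar w)\le3$.
\end{itemize}

If $\omega=1$, then $\pm\bar w$ is a coordinate vector, so $\varphi_L(\bar w)\le2+\delta$. Since $\varphi_{L_3}(\bar w)=\delta$, we can apply $(*)$. It gives $b=\ell$, and shows that $B$ begins with $(\ell+2,\ell+4)$. Also $t\ge3$ by~\eqref{e:small}, so $e>0$. By the point rule $A$ begins with $(3,2^{[\ell+1]})$, and thus $L_1$ begins with $2^{[\ell+2]}$. Projecting $\bar w$ to $L_1$ and to $L_2=(\bar v)$, we get the contradiction
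\[
1\ge\frac{\ell+2}{\ell+3}+\frac1\ell.
\]

If $\omega=2$, then $L$ has three components and $\varphi_L(f)=2$ for all $f$. Each $f$ either lies in the span of one component or is \emph{mixed}: it is an interval on two components and misses the third. The two projections of a mixed vector have length less than $1$. By Lemma~\ref{l:intervals}, two mixed vectors cannot have exactly one component in common. Hence they all hit the same two components, and the span of some component $L_i$ is generated by coordinate vectors. Since $0<|\bar w^{L_3}|^2<1$, we have $i\ne3$, and $\bar w^{L_i}$ is an integral vector of square $0$ or $1$.

If $\bar w^{L_i}=0$, then $L_i=L_2=(\bar x)$, because $\bar w\cdot\bar v\ne0$ and $\bar w\cdot\bar x=w\cdot x-\kappa$. For the coordinate vector $f$ in the span of $\bar x$ we get $f_x^2=2$, which is absurd. Otherwise $\bar w$ is a signed sum of two coordinate vectors that hit no common component. Then $\varphi_L(\bar w)=4$, and each component contributes at most $2$. This contradicts $(*)$.
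\end{proof}

\begin{lemma}\label{l:B}
If $w\in B$, then $(p,q;n)$ belongs to family \textup{(4)}.
\end{lemma}

\begin{proof}
The number $\rho_\alpha(z_M)$ is a difference of two consecutive $\rho_u$. By~\eqref{e:convex} it equals $P\theta(\alpha)-P$, which is prime to $P$. Since $d(z_M)$ is an integer, $P$ is prime to $m$. So if $f$ hits only vertices of $B$, then $m$ divides $\rho_B(f)$. Recall that $m>Q/3$, and that $Q=(\ell+2)\rho_1-\rho_2$, where the indices refer to $B$.

Suppose that $b\ge2$. By Lemma~\ref{l:exists} there is a root $f$, necessarily on $L_2$. Let $I$ be its support, so that $\pm\rho_B(f)=\rho_I\pm f_w\rho_w$. As $M\ge5$, inequality~\eqref{e:gap} gives $\lambda>(3+f_w^2)\rho_w\ge3|f_w|\rho_w$. Since $\lambda\le\rho_I\le\rho_1$, $\lambda\le\rho_1-\rho_2$, and $\ell\ge2$, we obtain
\[
0<|\rho_B(f)|<\rho_1+\tfrac13(\rho_1-\rho_2)\le Q/3,
\]
a contradiction.

Hence $b=1$, $\ell=E-1$, and $M=2E$, and we may take $h=\bar v$ as a coordinate vector. By~\eqref{e:bar} it hits only vertices of $B$, and $\rho_B(h)=\rho_1-\rho_2+E\kappa\rho_w$. This is positive by~\eqref{e:gap}, so it exceeds $Q/3$. In other words,
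\[
3E\kappa\rho_w>(E-2)\rho_1+2\rho_2.
\]
Thus $\kappa=1$. Since $\rho_{w^-}>2E\rho_w$, the vertex $w$ must be the second one of $B$. Then $\omega\ge h_w^2=(E-1)^2$, and~\eqref{e:gap} gives $\rho_1>E^2\rho_2$. So $3E-2>(E-2)E^2$, that is, $E=2$.

Now $\rho_B(h)=\rho_1+\rho_2<Q/2<2m$. Hence $\rho_B(h)=m$ and $d(h)=P$. Comparing products with the vertices of $B$ shows that $h^B=4v^*-v$, where $v^*$ is the vector $u_1^*$ of $B$. So $|h^B|^2=4m/Q-1$, and~\eqref{e:degree} reads $1=4m/Q-1+2P/Q$. We conclude that
\[
q-p=2m.
\]
If $e=-2$, this gives $q>5p$ and $t<0$, contrary to Lemma~\ref{l:one}. So $e=2$, and
\[
p^2-6pq+q^2+8=0.
\]
For $p\ge2$, the other root $6p-q=3p-\sqrt{8p^2-8}$ lies strictly between $0$ and $p$. The descent $(p,q)\mapsto(6p-q,p)$ therefore ends at $(1,3)$, and $(p,q)=(R_s,R_{s+1})$ for some $s\ge1$.
\end{proof}

The next lemma completes the proof of Proposition~\ref{p:lattice}.

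\begin{lemma}\label{l:A}
The vertex $w$ does not lie in $A$.
\end{lemma}

\begin{proof}
Suppose that it does. Let $\nu$ be the number of roots on $L_2$, so that $\nu\le2$ by Lemma~\ref{l:intervals}. By~\eqref{e:root}, $\psi(f)\ge0$ unless $f$ is one of these roots and $f_w=0$, in which case $\psi(f)=-1$. If $\delta=1$, fix an outer coordinate vector $f^\circ$ that hits both $w$ and $L_3$. It is not a root, so $\psi(f^\circ)\ge1$.

If a vector $y\in\Z^N$ hits only vertices of $\alpha$, then $m$ divides $Q\rho_\alpha(y)$ by Lemma~\ref{l:degree}. Since $PQ\equiv e\pmod m$,
\begin{equation}\label{e:div}
\rho_\alpha(y)\in\tfrac mE\,\Z.
\end{equation}
This applies to $z_M$ and to the roots on $L_2$.

\smallskip\noindent\emph{Step 1: $b\ge2$.}
If $b=1$, then $\pm\bar v$ is a root on $L_1$ with $\psi=E^2-1$, so
\[
\sum_f\psi(f)\ge E^2-1+\delta-\nu.
\]
By~\eqref{e:budget} and Lemma~\ref{l:prune}, this forces $\nu=2$ and equality. Then neither root on $L_2$ hits $w$. Also $L_2$ has at least three vertices, so $\bar w\cdot\bar x\ne0$, and a third vector $f$ hits both $w$ and $L_2$. By Lemma~\ref{l:intervals}, $\varphi_{L_2}(f)\ge2$. Thus $\psi(f)\ge1$, and $\psi(f)\ge2$ if $f=f^\circ$. This contradicts equality.

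\smallskip\noindent\emph{Step 2: $\sum_f\psi(f)\ge E-1+\delta-\nu$.}
We have $\sum_f|f_vf_w|\ge|\bar v\cdot\bar w|=E$. For integers $i,j\ge0$,
\[
\max\{2,\tfrac12(i^2+i)\}+j^2-2\ge ij.
\]
By~\eqref{e:tits}, then, $\psi(f)\ge|f_vf_w|$ unless $f$ is a root. This proves the claim if no root hits $v$. If a root $g$ hits $v$, then $\psi(g)\ge|g_vg_w|-1$. By Lemma~\ref{l:intervals}, every other $f$ that hits $v$ has $\varphi_{L_1}(f)\ge2$. So no other root hits $v$, and $\psi(f^\circ)\ge|f^\circ_vf^\circ_w|+1$ when $\delta=1$. The claim follows again.

\smallskip\noindent\emph{Step 3: $w\ne x$.}
If $w=x$, then $\nu=0$, and Step~2 and~\eqref{e:budget} give $3E+(\kappa+1)^2\le t+3$. Hence $e=2$, $\kappa=-1$, and $k\in\{5,6\}$. Now $z_M$ hits only the $\ell$th vertex $u$ of $\alpha$, so $|z_M^\alpha|^2=\ell\rho_u/P$ by Cramer's rule. By~\eqref{e:div}, $\rho_u=jm/2$ for some $j\ge1$, and~\eqref{e:degree} becomes
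\[
2P=j\ell m+j^2Q.
\]
As $\ell\ge2$, we have $P>m$, so $P=q$. If $j=1$ and $\ell\le4$, then $(2q-p)^2<16pq$, which is false for $q>5p$. Otherwise $2q\ge\min\{5m+p,4m+4p\}$. But $q\le7p-2$, so $q^2\le7m^2+14-2q<7m^2$. Thus $p>q/7$ and $m>3q/8$, and both numbers in the minimum exceed $2q$.

\smallskip\noindent\emph{Step 4: there are no roots on $L_2$.}
Step~2 and~\eqref{e:budget} now give
\begin{equation}\label{e:last}
3E\le t+2+\nu,
\end{equation}
so $E\le3$. Along $\alpha$, the first $\ell+1$ differences $\rho_{i-1}-\rho_i$ have a common value $\Delta$. Thus $P=(\ell+1)\Delta+\rho_x$, and $\Delta-\rho_x\ge\lambda$ by~\eqref{e:convex}, since $|x|^2\ge3$. Put
\[
\gamma=-\rho_\alpha(z_M)=\Delta-\kappa\rho_w,\qquad
\gamma'=P-(\ell+1)\gamma=\rho_x+(\ell+1)\kappa\rho_w.
\]
By~\eqref{e:gap}, $\lambda>(\ell+1+\omega)\rho_w\ge(\ell+2)\rho_w$. It follows that $0<\gamma'<\gamma$.

Let $f$ be a root on $L_2$, with support $I$. We have $I\ne\{x\}$, for otherwise $|f|^2=\theta(L_2)<1$. Hence $\lambda\le\rho_I\le\rho_x-\lambda$, and
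\[
0<|\rho_\alpha(f)|=\rho_I\pm f_w\rho_w<\rho_x-(\ell+1)\rho_w\le\gamma'<\gamma.
\]
By~\eqref{e:div}, $\gamma'>m/E$ and $\gamma\ge2m/E$. Since $\ell\ge E$ and $E\le3$, we get $P>(2\ell+3)m/E\ge3m$. This contradicts Lemma~\ref{l:prune}.

\smallskip\noindent\emph{Step 5: there are no roots on $L_1$.}
With $\nu=0$, inequality~\eqref{e:last} gives $e=2$ and $k=6$. If $b=2$, then $\ell=2$ and $3\gamma<P<4\gamma$. As $P<3m$, \eqref{e:div} forces $\gamma=m/2$. Then $m<P<2m$, so $q=P<2\sqrt{pq}$, which is false for $k=6$. Hence $b\ge3$ and $\theta(L_1)<1/2$, and~\eqref{e:root} excludes roots on $L_1$.

\smallskip
There are thus no roots at all, contrary to Lemma~\ref{l:exists}.
\end{proof}

\appendix
\section{Lens space and reducible surgeries}\label{s:lens}

\begin{prop}\label{p:lens}
If $|pq-n|\le1$, then $S^3_n(T_{p,q})$ bounds if and only if $(p,q;n)\in\Rc\cup\Lc$.
\end{prop}

Both cases reduce to finding coprime pairs $(a,b)$ for which $L(a^2,b^2)$ and $L(b^2,a^2)$ bound. We work with residues, where~\cite{AGLL} works with plumbing graphs. The notation of Section~\ref{s:proof} is no longer in force.

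\subsection{Lens spaces bounding rational homology balls}

For $m\ge2$ and a sign $\eta$, put $m_1=m+\eta$ and $m_2=2m-\eta$. A \emph{special number} for $m$ is a product $x=dX$, where $du=X'$ for some integers $d,u\ge2$, and either
\begin{itemize}
\item $X=X'=m_1$ and $d$ is odd (the \emph{first kind}), or
\item $\{X,X'\}=\{m_1,m_2\}$ and $u$ is odd (the \emph{second kind}).
\end{itemize}
Note that $d$ is odd whenever $X=m_1$. Put $x^*=um_2$ for the first kind and $x^*=um_1$ for the second. Then $x^*$ is special too, and
\begin{equation}\label{e:special}
xx^*=m_1^2m_2=(2m+3\eta)m^2-\eta,\qquad\quad 3(m-1)\le x\le\tfrac13(2m^2+m-1).
\end{equation}
Call a residue $y$ modulo $m^2$ \emph{special} if $\pm y$ is congruent to a special number, and \emph{ordinary} if $y\equiv\pm1\pmod m$. Both properties are preserved by negation and inversion. By~\eqref{e:special}, a special residue $y$ with $0<y<(m^2-m)/3$ is itself a special number.

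The first part of the next theorem is Lisca's list, with the inverses of its members written out. The case $\gcd(j,m)=2$ is missing from his statement but is produced by his proof; see~\cite[Section~1.1]{BBL}. The second part holds because, in each sum of two lens spaces listed in~\cite[Theorem~1.1]{Lisca-sums}, the two orders have a common factor.

\begin{te}[{\cite[Theorem~1.2]{Lisca-ribbon}, \cite[Theorem~1.1]{Lisca-sums}}]\label{t:lisca}
The lens space $L(m^2,y)$ bounds if and only if $y$ is special or $y\equiv jm\pm1\pmod{m^2}$ with $\gcd(j,m)\le2$. A sum of two lens spaces of coprime orders bounds if and only if both summands do.
\end{te}

\subsection{Pairs of lens spaces}

Consider the four sequences
\begin{equation}\label{e:seq}
1,2,3,4,\dots;\qquad 1,2,5,13,\dots;\qquad 1,2,3,5,8,\dots;\qquad 1,2,5,12,29,\dots,
\end{equation}
in which consecutive terms $a,b$ are followed by $2b-a$, $3b-a$, $b+a$, and $2b+a$ respectively. The last three are $(F_{2k-1})_{k\ge1}$, $(F_k)_{k\ge2}$, and $S_1,2T_1,S_2,2T_2,\dots$.

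\begin{lemma}\label{l:ordinary}
Let $2\le a<b$ and $a^2+b^2<3ab$. Suppose that $a^2\equiv\pm1\pmod b$ and $b^2\equiv\varepsilon\pmod a$, where $\varepsilon=\pm1$. Then $a$, $b$, and $(b^2-\varepsilon)/a$ are consecutive terms of one of the sequences~\eqref{e:seq}. Conversely, if $2\le a<b$ are consecutive terms of one of them, then $L(a^2,b^2)$ and $L(b^2,a^2)$ bound.
\end{lemma}

\begin{proof}
The congruences give $b^2\pm a^2-\varepsilon=jab$ for an integer $j$. With the plus sign, $(j,\varepsilon)$ is $(2,1)$ or $(3,-1)$. With the minus sign, $j$ is $1$ or $2$. In each case $(b^2-\varepsilon)/a=jb\mp a$ is given by one of the four recursions. Running the recursion backwards replaces $(a,b)$ by a pair $((a^2\pm1)/b,a)$ that satisfies an equation of the same type. The new first entry lies strictly between $0$ and $a$, and the descent ends at $(1,2)$.

Conversely, any three consecutive terms $x,y,z$ satisfy $y^2=xz\pm1$ and $\gcd(x,z)=\gcd(x,j)\le2$. For the second sequence this uses $x^2+y^2+1=3xy$, which shows that $3\nmid x$. By Theorem~\ref{t:lisca}, $L(x^2,y^2)$ and $L(z^2,y^2)$ bound.
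\end{proof}

\begin{lemma}\label{l:special}
Let $2\le a<b$ be coprime, with $a^2+b^2\le3ab+1$. Suppose that $a^2$ is special but not ordinary modulo $b^2$, and that $b^2$ is special or ordinary modulo $a^2$. Then $(a,b)$ belongs to family \textup{(7)} with $a\ge6$, or to family \textup{(13)}.
\end{lemma}

\begin{proof}
The inequality gives $b\le8a/3$. Since $a^2$ is not ordinary, $c=b-a\ge2$. One of $a^2$ and $D=b^2-a^2$ is a special number $dX$ for $b$. We use the notation $\eta$, $b_1$, $b_2$, $u$, $X'$ for this number.

\smallskip\noindent\emph{Case 1: $a^2=dX$, of the first kind.}
Here $a^2=ud^2$, so $u=j^2$, $a=jd\ge6$, and $b_1=ja$. As $b_1<3a$, we have $j=2$. This is family (7).

\smallskip\noindent\emph{Case 2: $a^2=dX$, of the second kind.}
Suppose first that $a\le17$. Since $2b_1-b_2=3\eta$ and $X>a$, we can write $(d,X)=(gs^2,gz^2)$, where $g=\gcd(d,X)\in\{1,3\}$, $s<z$, and $a=gsz$. If $s\ge2$, then $g=1$ and $s\le3$. But $s=3$ would make $X'$, and hence $X$, divisible by $3$. And $s=2$ would give $b_1=4u$ and $z^2=b_2=8u-3\eta$, which is impossible modulo $8$. So $s=1$, $d=3$, $a=3z$, and $X=za$.

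If $X=b_1$, then $z=2$, and we are in family (7) with $a=6$. If $X=b_2$, then $z$ and $u=(z^2+\eta)/2$ are odd, so $(a,b)$ is $(9,14)$ or $(15,38)$. The latter is excluded, because $38^2\equiv94\pmod{225}$ is not ordinary and the special numbers for $15$ are $62$ and $98$.

Now let $a\ge18$, and put $y=2b+3\eta\le16a/3+3$. By~\eqref{e:special}, $yb^2\equiv\eta\pmod{a^2}$, so $y$ is ordinary or special modulo $a^2$. Moreover,
\begin{equation}\label{e:y}
(\eta y-1)(\eta y-4)=2b_1b_2=2ua^2.
\end{equation}
If $y\equiv-\eta\pmod a$, then $a\mid10$. If $y=\eta+ja$, then $j\le5$ and $a\mid3j$. So $y$ is special, and it is a special number because $y<(a^2-a)/3$. Being odd and less than $6(a-1)$, it satisfies $\eta y=\tau(1\pm a)$, with $\tau\in\{\pm3,\pm5\}$ and $a$ even. By~\eqref{e:y}, $a^2$ divides $(\tau-1)(\tau-4)\pm\tau(2\tau-5)a$. Reducing modulo $a$ leaves $(\tau,a)=(-3,28)$, $(-5,18)$, and $(-5,54)$. Divisibility by $a^2$ holds only for $a=18$, $y=85$. There the left-hand side of~\eqref{e:y} is $21a^2$, a contradiction.

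\smallskip\noindent\emph{Case 3: $D=dX$ and $c\le4$.}
We have $D=cb_2-c(c-\eta)=2cb_1-c(c+2\eta)$. The odd number $b_2\ge7$ does not divide $c(c-\eta)$. So $X=b_1$, and $c(c+2\eta)=(2c-d)b_1$ with $2c-d$ odd. The solutions are
\[
(d;b_1,b_2)=(3;8,13),\quad(5;15,27),\quad(5;8,13),\quad(7;24,45),\quad(7;8,19).
\]
Only in the second does $d$ divide $b_1$ or $b_2$, and it gives $(a,b)=(11,14)$.

\smallskip\noindent\emph{Case 4: $D=dX$ and $c\ge5$.}
We show that this does not occur. By~\eqref{e:special}, $b^2-b+1\le3a^2$, whence $a\ge7$ and $b\le2a-2$.

Suppose that $D\equiv\pm1\pmod a$ and $X=b_1$. Multiplying $b_1(b-\eta-d)=a^2-1$ by $d$ shows that $a$ divides $b-\eta$ or $b-\eta-2d$. The first number lies strictly between $a$ and $2a$. The second lies strictly between $-a$ and $a$, because $c<d\le(2b+1)/3$. So $b=2d+\eta$. But then $d$ divides neither $b_1$ nor $b_2$.

Suppose that $D\equiv\pm1\pmod a$ and $X=b_2$. From $b_2(2b+\eta-4d)=4a^2-1$ we see in the same way that $a$ divides $2b+\eta-3d$ or $2b+\eta-5d$. Here $3c/4<d<c$ and $d\le b_1/3$. So the first number lies strictly between $a$ and $2a$, and the second strictly between $0$ and $2a$. Hence $2b+\eta-5d=a$, that is, $(5-u)d=c$. This contradicts $d<c<2d$.

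Finally, suppose that $D$ is special modulo $a^2$. Put $y=D^*-(2b+3\eta)$, where $D^*$ is computed for $b$. By~\eqref{e:special}, $yD=(2b+3\eta)a^2-\eta$. Since $c\ge5$ and $a\ge7$,
\[
0<y\le\frac{(2a+2c+3)a^2}{c(2a+c)}\le\frac{(2a+13)a^2}{10a+25}<\frac{a^2-a}3.
\]
Thus $y$ is a special number for $a$, and $yy^*=(2a+3\eta')a^2-\eta'$ for a sign $\eta'$. The two equations give $y(\eta D-\eta'y^*)=2(\eta b-\eta'a)a^2$, so $y$ divides $2(b\pm a)$. As $y\ge3a-3$, it equals $a+b$ or $2(a+b)$. On the other hand,
\[
y=2(u-1)b-(u+3)\eta\quad\text{(first kind)},\qquad y=(u-2)b+(u-3)\eta\quad\text{(second kind)}.
\]
The only matches have $\eta=1$, and either $u=2$, $c=5$, or $u=5$, $b=2a-2$. The equation $uD=XX'$ then becomes $b^2-18b+51=0$ or $(7a-5)(a-3)=0$ respectively. Both are impossible.
\end{proof}

\subsection{The reducible and lens space cases}

\begin{proof}[Proof of Proposition~\ref{p:lens}]
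Let $n=pq$. Up to orientation, the surgery is $L(p,q)\#L(q,p)$~\cite{Moser}. By Theorem~\ref{t:lisca}, it bounds if and only if $(p,q)=(a^2,b^2)$ and both $L(a^2,b^2)$ and $L(b^2,a^2)$ bound.

Suppose that it does. Then $a^2+b^2<3ab$ by~\eqref{e:HF}. If both residues are ordinary, Lemma~\ref{l:ordinary} puts $(a,b)$ in one of the families (6) and (9)--(12). If $a^2$ is not ordinary, Lemma~\ref{l:special} puts it in (7) or (13).

In the remaining case $a^2\pm1=a'b$ for some $0<a'<a$, and $b^2$ is special but not ordinary modulo $a^2$. The same then holds for its inverse $(a')^2$, and in particular $a'\ge2$. From $b(a'+b)\le3ab$ we get $(a')^2+a^2-1\le a'(a'+b)\le3a'a$. So Lemma~\ref{l:special} applies to $(a',a)$. The pairs in (13) do not satisfy $a^2\equiv\pm1\pmod{a'}$. Hence $a=2a'\pm1$, with $a'\ge6$ and $a'\equiv2\pmod4$. Then $b=(a^2-1)/a'=2a\pm2$, which is family (8).

Conversely, Lemma~\ref{l:ordinary} covers (6), (9)--(12), and (7) with $a=2$. The other pairs satisfy the conditions of Theorem~\ref{t:lisca}, as follows.
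\begin{itemize}
\item In (7) with $a\ge6$, the number $a^2=\frac a2(b\mp1)$ is special for $b$. Also $b^2\equiv\pm4a+1\pmod{a^2}$, and $\gcd(4,a)=2$.
\item In (8), put $a'=(a\mp1)/2$. Then $a^2=a'b+1$ and $\gcd(a',b)=2$. Modulo $a^2$, the inverse of $b^2$ is $(a')^2$, and $(a',a)$ belongs to (7).
\item In (13), the numbers $9^2=3\cdot27$ and $14^2-11^2=5\cdot15$ are special for $14$. The residues $14^2\equiv2\cdot17\pmod{81}$ and $14^2\equiv-2\cdot23\pmod{121}$ are special as well.
\end{itemize}

Now let $n=pq-e$ with $e=\pm1$. Up to orientation, the surgery is $L(n,p^2)$~\cite{Moser}. Suppose that it bounds, and write $n=m^2$. Then $p<m$ and $m^2\equiv-e\pmod p$. Multiplying~\eqref{e:HF} by $p$ gives $p^2+m^2<3pm$.

If $p^2$ were not ordinary modulo $m^2$, Lemma~\ref{l:special} would apply to $(p,m)$. As above, (13) is excluded, so $m=2p\pm1$ with $p\ge6$ even. Then $q=(m^2-1)/p=4(p\pm1)$ would not be prime to $p$. Hence $p^2$ is ordinary. By Lemma~\ref{l:ordinary}, $p$, $m$, and $q$ are consecutive terms of one of the sequences~\eqref{e:seq}, and conversely $L(m^2,p^2)$ bounds for all such terms. Under the condition $\gcd(p,q)=1$, the first sequence gives family (14), the second gives (17), the third gives (15) and (16), and the fourth gives (18).
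\end{proof}

\end{document}
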